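\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro*}{Corollary}
\newtheorem*{thm*}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\vp}{\varpi}

\title[Flat surfaces and the Hurwitz problem]{Flat surfaces with prescribed holonomy and the Hurwitz problem for almost regular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hurwitz existence problem for branch data which differ from those of a Euclidean orbifold by a fixed set of parts. The genus and the fixed parts are arbitrary.

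In positive genus we prove that such data are realisable in every large degree, apart from five families which never are and one family which is subject to a parity condition. In genus zero we determine the obstructions. For finitely many families our answer requires the prime-to-$6$ part of the degree to be large, and an example shows that a restriction of this kind is necessary. As a consequence, the prime degree conjecture holds for all large primes in every family.

The proof views coverings as integral points in linear charts on moduli spaces of flat surfaces, where the degree becomes the area form.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

A {\bf branch datum} of degree $n$ is a list $\lambda_1,\ldots,\lambda_r$ of partitions of $n$. It is {\bf realisable} if some holomorphic map from a connected compact Riemann surface $X$ to $\mathbb P^1$ has local degrees $\lambda_i$ over distinct points $p_i$ and is unramified elsewhere. The Riemann--Hurwitz formula then gives the genus $g$ of $X$, which has to be a non-negative integer. This condition is not sufficient, and describing the exceptions is an open problem which goes back to Hurwitz \cite{Hu}. Edmonds, Kulkarni and Stong \cite{EKS} conjectured that there are none when $n$ is prime.

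Fix positive integers $k_1,\ldots,k_r$ and, for each $i$, a finite multiset $A_i$ of positive integers different from $k_i$. Let $|A_i|$ be the sum of its elements. We call $n$ {\bf admissible} if $n\geq |A_i|$ and $n\equiv |A_i| \bmod k_i$ for all $i$. For such $n$, let $\DD_n$ be the datum
$$\lambda_i=[A_i,k_i^*],\qquad i=1,\ldots,r,$$
in which $A_i$ is completed by parts equal to $k_i$. The genus of $\DD_n$ is independent of $n$ exactly when $\sum(1-1/k_i)=2$. This means that $(k_1,\ldots,k_r)$ is, up to order, one of the {\bf types}
$$(2,2,2,2),\qquad (3,3,3),\qquad (2,4,4),\qquad (2,3,6),$$
followed by any number of $1$'s. In this case
\begin{equation}\label{E:GB}
2-2g=\sum_{i=1}^r\ \sum_{a\in A_i}\Big(1-\frac{a}{k_i}\Big).
\end{equation}
If $g$ is a non-negative integer and admissible degrees exist, we call $(\DD_n)$ a {\bf Euclidean family of genus $g$}. We put $k=\max k_i$. The admissible degrees are the large members of one class modulo $k$.

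Four families of genus $1$ are known never to be realisable \cite{IKRSS,CZ}:
\begin{equation}\label{E:four}
\begin{gathered}
{}[1,3,2^*][2^*][2^*][2^*],\qquad [2,4,3^*][3^*][3^*],\\
[2^*][3,5,4^*][4^*],\qquad [2^*][3^*][5,7,6^*].
\end{gathered}
\end{equation}
K\"onig, Leitner and Neftin \cite{KLN} called the data $\DD_n$ {\it almost regular}. They showed that the other families of genus $1$ are realisable when $\sum|A_i|$ is below a small explicit bound, and they obtained similar results in genus $0$. The general case was left open. We settle it here, in every genus.

\begin{thmA}
In a Euclidean family of genus $g\geq 1$, the datum $\DD_n$ is realisable for all sufficiently large admissible $n$, with the following exceptions.
\begin{enumerate}
\item The families \eqref{E:four} and the genus $2$ family $[3,5,2^*][2^*][2^*][2^*]$ are not realisable in any degree.
\item For large admissible $n$, the datum $[2^*][3^*][3,9,6^*]$ is realisable if and only if $4$ divides $n$.
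\end{enumerate}
\end{thmA}

In genus $0$ there are two necessary conditions.
\begin{enumerate}
\item[(F)] If $d$ divides all the parts of two of the partitions, then each of the other partitions is a union of $d$ partitions of $n/d$.
\item[(T)] In type $(2,3,6)$, if all the parts of $\lambda_1$ are even and at most two parts of $\lambda_2$ and $\lambda_3$ together are prime to $3$, then $4$ divides $n$.
\end{enumerate}
Call $a\in A_i$ {\bf fractional} if $a/k_i$ is not an integer, and let $N$ be the number of fractional parts. In genus $0$, formula \eqref{E:GB} gives $N\geq3$. We call a family of genus $0$ {\bf anisotropic} if $N=4$ and no two of the four ratios $a/k_i$ have an integer sum. By \eqref{E:GB} there are finitely many such families, if one ignores trivial partitions. Let $n^\circ$ be the largest divisor of $n$ which is prime to $6$, and put $\omega=e^{2i\pi/3}$.

\begin{thmB}
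Consider a Euclidean family of genus $0$ and an admissible degree $n$.
\begin{enumerate}
\item Suppose $N=3$. Then $\DD_n$ is realisable if and only if $n=\epsilon|x|^2$, where $x\in\Z[i]$ if $k=4$ and $x\in\Z[\omega]$ otherwise. Here $\epsilon=2$ if $k=6$ and no ratio $a/k_i$ equals $1/2$, and $\epsilon=1$ in the other cases.
\item Suppose that $N\geq4$ and that the family is not anisotropic. For $n$ large enough, $\DD_n$ is realisable if and only if it satisfies {\rm (F)} and {\rm (T)}.
\item If the family is anisotropic, then $\DD_n$ is realisable for $n^\circ$ large enough.
\end{enumerate}
\end{thmB}

One cannot replace $n^\circ$ by $n$ in (3): the datum $[2^*][1,1,1,5,4^*][4^*]$ is not realisable when $n$ is a power of $2$ (Proposition \ref{P:two}). We do not decide the anisotropic data with $n^\circ$ small, and we do not compute the thresholds, which depend on the family.

\begin{coro*}
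In every Euclidean family, $\DD_n$ is realisable for all sufficiently large admissible primes $n$.
\end{coro*}

The method comes from the work of Ghazouani and Pirio \cite{GP} on flat tori, which builds on Thurston \cite{Th} and Veech \cite{Ve}. Once the linear holonomy of a flat surface is prescribed, the sides of a polygonal model are linear coordinates on the moduli space. The area is a Hermitian form in these coordinates, and surgeries split off explicit pieces of this form. In \cite{GP} this is used to study a complex hyperbolic structure. We use it in arbitrary signature, for an arithmetic purpose.

Coverings are integral points of a linear chart, and their degree is the value of the area form. Only an open cone in the chart is known to consist of flat surfaces. However, the solutions of a quadratic equation in at least four variables equidistribute. It is therefore enough to solve the equation modulo every integer, and for this one may use polygons which bound no surface at all. The surgeries become algebraic identities that can be applied without any geometric restriction.

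\subsection{Organisation of the paper}
{\bf Section \ref{S:flat}} translates the problem into flat geometry and proves the necessary conditions. In {\bf Section \ref{S:charts}} we construct the linear charts and state a local-global principle. {\bf Section \ref{S:surg}} computes the effect of surgeries on the area form. Theorem A is proved in {\bf Section \ref{S:pos}} and Theorem B in {\bf Section \ref{S:zero}}. {\bf Section \ref{S:prime}} deals with prime degrees and powers of $2$. The {\bf Appendix} derives the local-global principle from a theorem of Heath-Brown.

\subsection{Notes and references}
The description of triangulations as lattice points, with the number of triangles as a Hermitian norm, is due to Thurston \cite{Th}. Holonomy is used as an obstruction in \cite{IKRSS}. Pascali and Petronio \cite{PP} treat the data that correspond to coverings between Euclidean orbifolds. Their results contain most of Theorem B(1), which we include for completeness. Condition (F) is classical, and Pakovich \cite{Pa} studies obstructions of this kind in general.

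In type $(2,3,6)$ with $A_1=A_2=\emptyset$, a covering is a trivalent map with prescribed non-hexagonal faces. This case belongs to the theory around Eberhard's theorem. Parity conditions such as (T) appear there, and the possible numbers of hexagons have been studied by explicit constructions, see \cite{GM,Je}.

The generating series counting coverings of Euclidean orbifolds are quasimodular \cite{EO,En}. This gives information on their average growth, but does not by itself say which coefficients vanish.

Apart from standard facts, we rely on two external results: the non-emptiness of strata of $k$-differentials \cite{MS,GT} and Heath-Brown's theorem \cite{HB}. Both are stated below.

\section{\bf COVERINGS AND FLAT SURFACES}\label{S:flat}

A Euclidean family is fixed from now on.

\subsection{Euclidean orbifolds}
If $k=4$, put $\Lambda=\Z[i]$ and $\vp=1+i$. Otherwise put $\Lambda=\Z[\omega]$ and $\vp=1-\omega$. Let $\mu_k$ be the group of $k$-th roots of unity and let
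$$\Gamma=\{z\mapsto\zeta z+b \ :\ \zeta\in\mu_k,\ b\in\Lambda\}.$$
The quotient $\C/\Gamma$ is a flat sphere of area ${\rm covol}(\Lambda)/k$. Choose distinct points $p_i$ on it with total angle $2\pi/k_i$, and let $Z_i\subset\C$ be the preimage of $p_i$. Any $p_i$ with $k_i=k$ may be taken as the image of $0$. The group $\Gamma$ is generated by clockwise rotations $\gamma_i$ of angle $2\pi/k_i$ about suitable points of $Z_i$, with relations $\gamma_i^{k_i}=1$ and $\prod\gamma_i=1$.

Let $S$ be the disjoint union of the $A_i$. If $s\in S$ is a part $a$ of $A_i$, we say that $s$ has {\bf colour} $i=i(s)$, and we put
$$\theta_s=2\pi a/k_i,\qquad \zeta_s=e^{-\sqrt{-1}\,\theta_s}.$$
The {\bf order} of the colour $i$ is $k_i$. The set $S'$ of fractional parts is $\{s:\zeta_s\neq1\}$. We call $s$ a {\bf half-turn} if $\zeta_s=-1$.

For $s\in S'$, the set $U_s=(1-\zeta_s)Z_{i(s)}\subset\Lambda$ is a union of cosets of $(1-\zeta_s)\Lambda$. We shall use the following description.
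\begin{itemize}
\item For half-turns of different colours the sets $U_s$ are disjoint. If the colour has order $k$, then $U_s$ is a single class modulo $2\Lambda$. If it has order $2<k$, then $U_s$ consists of the classes of $1$ and $\sqrt{-1}$ when $k=4$, and of the three non-zero classes when $k=6$.
\item If $k=6$ and $\zeta_s$ has order $3$, then $U_s$ is $\vp\Lambda$ or $\Lambda\setminus\vp\Lambda$, according as the colour has order $6$ or $3$.
\end{itemize}
For a non-empty $B\subset S'$ put $\aaa_B=\sum_{s\in B}(1-\zeta_s)\Lambda$. This ideal is $2\Lambda$, $\vp\Lambda$, $\vp\Lambda$ or $\Lambda$, according as the $\zeta_s$, $s\in B$, generate a group of order $2$, $3$, $4$ or $6$. Put also $\aaa=(1-e^{2i\pi/k})\Lambda$.

\begin{lemma}\label{L:sum}
For any choice of $u_s\in U_s$, the sum $\sum_{s\in S'}u_s$ lies in $\aaa$.
\end{lemma}
\begin{proof}
The map $\chi$ sending $z\mapsto \zeta z+b$ to $b \bmod \aaa$ is a homomorphism on $\Gamma$. If $s$ is a part $a$ of $A_i$, the rotation $z\mapsto\zeta_sz+u_s$ is conjugate to $\gamma_i^a$. For an admissible $n$ we get $\sum u_s\equiv\sum|A_i|\chi(\gamma_i)=n\sum\chi(\gamma_i)=0$.
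\end{proof}

A vector of $\Lambda$ is {\bf primitive} if it belongs to a $\Z$-basis.

\begin{lemma}\label{L:prim}
Consider a coset of $\Lambda$, $\vp\Lambda$ or $2\Lambda$, or a coset of $2\vp\Lambda$ in $\Z[\omega]$. If it is not contained in $2\Lambda$, it contains a primitive vector. Otherwise it contains twice a primitive vector.
\end{lemma}
\begin{proof}
In the first case the coset contains a unit or the product of a unit by $\vp$. In the second case, divide by $2$ and apply the first.
\end{proof}

\subsection{Existence of flat surfaces}
By a {\bf flat model} of the family we mean a closed flat surface of genus $g$, with cone angles $\theta_s$, $s\in S$, and linear holonomy contained in $\mu_k$. Equivalently, it is a $k$-differential with zeros and poles of orders $k(\theta_s/2\pi-1)$. A realisation of $\DD_n$ gives a flat model by pulling back $dz^k$ from $\C/\Gamma$.

In genus $0$ a flat model always exists, since one can write down the differential. In positive genus we use the following result. It is due to Masur and Smillie \cite{MS} for $d\leq2$ and to Gendron and Tahar \cite{GT} in general.

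\begin{thm}\label{T:exist}
Let $g,d\geq1$, and let $m_1,\ldots,m_l$ be non-zero integers greater than $-d$, with sum $d(2g-2)$. There is a $d$-differential of genus $g$ with these orders and with linear holonomy equal to $\mu_d$, except in the following cases: $g=1$ and the orders are $(1,-1)$; $g=1$, $d\geq2$ and $l=0$; $g=d=2$ and the orders are $(4)$ or $(3,1)$.
\end{thm}

\subsection{Obstructions}

\begin{prop}\label{P:obs}
The five families of Theorem {\rm A(1)} are not realisable. If $[2^*][3^*][3,9,6^*]$ is realisable, then $4\mid n$. A realisable datum of genus $0$ satisfies {\rm (F)} and {\rm (T)}.
\end{prop}
\begin{proof}
A flat model for \eqref{E:four} would give a function with one simple pole on an elliptic curve. A flat model for the fifth family would be a quadratic differential of genus $2$ with divisor $3P+P'$, where $P\neq P'$. Such a differential is a product of two holomorphic $1$-forms. This forces $P$ to be a Weierstrass point and then $P'=P$.

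For (F), place the two branch points at $0$ and $\infty$. The rational function which realises the datum is then a $d$-th power, and each other fibre is a union of $d$ fibres of its $d$-th root.

Now consider a realisation $X$ in type $(2,3,6)$. The fundamental group of $\mathbb P^1\setminus\{p_i\}$ maps onto $\Gamma$, hence onto the quotient of $\Gamma$ by the relation $\gamma_3^3=1$. This quotient is the alternating group $\mathfrak A_4$. Let $K\subset\mathfrak A_4$ be the image of the subgroup of index $n$ defined by $X$. The index of $K$ divides $n$, so it suffices to show that $K$ has order $1$ or $3$. A loop around a point of local degree $a$ over $p_i$ maps to a conjugate of $\gamma_i^a$.

Under the hypothesis of (T), all these loops but at most two have trivial image, and the remaining ones have image of order $3$. As $X$ is a sphere, $K$ has order $1$ or $3$.

For $[2^*][3^*][3,9,6^*]$, all the loops have trivial image and $X$ is a torus, so $K$ is abelian. The image of $K$ in the abelianisation $\mu_3$ of $\mathfrak A_4$ consists of the squares of the linear holonomies. If it were trivial, $X$ would carry a quadratic differential with orders $(1,-1)$. Hence $K$ is an abelian subgroup of $\mathfrak A_4$ of order divisible by $3$, and its order is $3$.
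\end{proof}

\section{\bf LINEAR CHARTS AND THEIR INTEGRAL POINTS}\label{S:charts}

The charts below are the parametrisations by topological gluing of \cite[\S4]{GP}. We give the short proofs, since we allow angles in $2\pi\Z$.

\subsection{Polygonal parameters}
Let $X$ be a flat model and $P$ a regular point of $X$. Cut $X$ along a standard system of piecewise geodesic loops $a_j,b_j$ based at $P$ and arcs $e_s$ from $P$ to the cone points. We obtain a disc with boundary
$$\prod_{j=1}^g a_jb_ja_j^{-1}b_j^{-1}\ \prod_{s\in S}e_se_s^{-1},$$
and we may choose the order of $S$ freely. Develop the disc in $\C$ with its first corner at $0$. The vectors joining consecutive corners are
\begin{equation}\label{E:sides}
x_j,\ y_j,\ -\alpha_jx_j,\ -\beta_jy_j\quad(1\leq j\leq g),\qquad f_s,\ -\zeta_sf_s\quad(s\in S).
\end{equation}
Here $\alpha_j,\beta_j,\zeta_s$ are the linear parts of the gluing isometries. They generate the linear holonomy group, and $\alpha_j,\beta_j$ are the holonomies of $b_j,a_j$, up to inversion.

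The cuts can be chosen so that $\alpha_j=1$ for all $j$ and $\beta_j=1$ for $j<g$. Indeed, take a subsurface of genus $g$ with one boundary component and no cone point. On its first homology, the holonomy factors through a primitive integral linear form, and ${\rm Sp}_{2g}(\Z)$ acts transitively on such forms. We make this choice and write $\beta=\beta_g$. With $u_s=(1-\zeta_s)f_s$, the polygon closes if and only if
\begin{equation}\label{E:close}
(1-\beta)y_g+\sum_{s\in S'}u_s=0.
\end{equation}
The first term is absent in genus $0$.

Let $V$ be the complex vector space of tuples $\xi=(x_j,y_j,f_s)$, with $s\in S'$, which satisfy \eqref{E:close}. Let $D(u,v)={\rm Im}(\bar uv)/{\rm covol}(\Lambda)$; this is the determinant on $\Lambda$. If $v_1,v_2,\ldots$ is the list \eqref{E:sides}, the {\bf area form} is
$$q(\xi)=\frac k2\sum_{l<m}D(v_l,v_m).$$
It is the signed area of the polygon divided by the area of $\C/\Gamma$. The parameters $f_s$ with $s\notin S'$ appear neither in \eqref{E:close} nor in $q$.

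\begin{prop}\label{P:chart}
All parameters close to those of $X$ which satisfy \eqref{E:close} come from a flat model. Its area is $q(\xi)$ times the area of $\C/\Gamma$.
\end{prop}
\begin{proof}
Triangulate $X$ by Euclidean triangles so that the cuts are made of edges. Move the corners of the developed disc to their new positions. This determines new gluing isometries with the same linear parts. Keep the interior vertices fixed, as well as the intermediate vertices on one side of each pair. Place those of the other side by means of the new isometry. The triangles remain non-degenerate and glue to a flat surface. The angle at each vertex varies continuously, and its class modulo $2\pi$ is fixed by the linear parts. Hence it is constant.

By Stokes' formula, the area is the signed area enclosed by the developed boundary. When each side is replaced by its chord, the corrections for two paired sides cancel.
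\end{proof}

\subsection{Integral points}
Let $L\subset V$ be the lattice of points with all coordinates in $\Lambda$. The form $q$ is rational on $L$. Put
$$\LL=\{\xi\in V\ :\ x_j,y_j\in\Lambda,\ \ f_s\in Z_{i(s)}\text{ for all }s\in S'\}.$$
This is a finite, possibly empty, union of cosets of $L$, and $6\LL\subset L$. The condition on $f_s$ is equivalent to $u_s\in U_s$. Choose a small bounded open neighbourhood $W\subset V$ of the point given by $X$, and put $\Omega=\R^*\cdot W$.

\begin{prop}\label{P:int}
If $\xi\in\LL\cap\Omega$ and $n=q(\xi)$ is large enough, then $n$ is an admissible integer and $\DD_n$ is realisable.
\end{prop}
\begin{proof}
Write $\xi=t\xi'$ with $\xi'\in W$; then $|t|$ is large. For $s\notin S'$, we can therefore choose $f_s\in Z_{i(s)}$ so that $f_s/t$ is close to the corresponding parameter of $X$. Proposition \ref{P:chart} and a rescaling give a flat model with parameters $\xi$ and $(f_s)$.

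The corners which represent $P$ lie in $\Lambda$, so the gluing isometries belong to $\Gamma$. The developing map thus descends to a holomorphic map onto $\C/\Gamma$, which is a local isometry off finitely many points. It sends $s$ to $p_{i(s)}$. Comparing angles, we find that the local degrees over $p_i$ are the elements of $A_i$ and copies of $k_i$, and that there is no other ramification. Comparing areas, we find that the degree is $n$.
\end{proof}

\begin{lemma}\label{L:cong}
All values of $q$ on $\LL$ are integers in the admissible class modulo $k$.
\end{lemma}
\begin{proof}
Let $\xi\in\LL$. For a suitable integer $M\geq1$, the form $q$ is constant modulo $k\Z$ on $\xi+ML$. This coset contains points of $\Omega$ at which $q$ is large, and Proposition \ref{P:int} applies to them.
\end{proof}

We say that $n$ is {\bf locally represented} if, for every $M\geq1$, the congruence $q(\xi)\equiv n \bmod M$ has a solution in $\LL$. The rank of $q$ is its rank as a real quadratic form. A prime $p$ is {\bf anisotropic} if $q$, taken modulo its radical, has no non-trivial zero over $\mathbb Q_p$. There is no such prime when the rank is at least $5$. The next statement is proved in the Appendix.

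\begin{prop}\label{P:LG}
Suppose that $q$ has rank at least $4$, and fix $c\geq1$. Let $n$ be locally represented, and not divisible by $p^c$ for any anisotropic prime $p$. If $n$ is large enough, then $n=q(\xi)$ for some $\xi\in\LL\cap\Omega$.
\end{prop}

\section{\bf SURGERIES AND THE AREA FORM}\label{S:surg}

We describe two operations on polygons. They are algebraic forms of the insertion of a cylinder and of Thurston's surgery, as used in \cite[\S6]{GP}. They are defined on all of $V$.

\subsection{Inserting a cylinder}
A {\bf cylinder} is a pair of complex linear maps $\tau:\C\to V$ and $v:V\to\C$ such that $\tau(\Lambda)\subset L$ and
\begin{equation}\label{E:cyl}
q(\xi+\tau(w))=q(\xi)+kD(w,v(\xi))\qquad\text{for all }\xi\in V,\ w\in\C.
\end{equation}

\begin{prop}\label{P:cyl}
Let $(\tau,v)$ be a cylinder and $\xi\in\LL$. Suppose that $v(\xi)$ is $\delta$ times a primitive vector, where $\delta\in\{1,2\}$. Then $\DD_n$ is realisable for all large $n\equiv q(\xi)\bmod\delta k$. If $\delta=1$, this covers all large admissible $n$.
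\end{prop}
\begin{proof}
The map $v$ is onto. By \eqref{E:cyl}, $\tau(\C)$ is a rational, totally isotropic real plane which meets the radical trivially. So $q$ has rank at least $4$ and no prime is anisotropic. As $w$ runs over $\Lambda$, the right side of \eqref{E:cyl} runs over $q(\xi)+\delta k\Z$. Apply Propositions \ref{P:LG} and \ref{P:int}, and Lemma \ref{L:cong}.
\end{proof}

If $g\geq1$, the variable $x_1$ does not occur in \eqref{E:close}, and it enters $q$ only through the term $kD(x_1,y_1)$. Adding $w$ to $x_1$ is therefore a cylinder, with $v=y_1$.

In the rest of this section, $g=0$ and $S'=\{1,\ldots,N\}$. Put $P_0=0$, $P_s=P_{s-1}+u_s$ and $z_s=P_{s-1}+f_s$. The rotation $R_s$ with centre $z_s$ and linear part $\zeta_s$ maps $P_{s-1}$ to $P_s$. As $\prod\zeta_s=1$, the space $V$ is identified with the space of centres $(z_s)$ such that $R_N\cdots R_1={\rm id}$. The subset $\LL$ is defined by $z_s\in Z_{i(s)}$.

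Let $\eta=\frac12D(z,dz)$. If $R$ is a rotation with centre $z_0$, the integral of $\eta$ along the broken line $P,z_0,RP$ is $\frac12D(z_0,RP-P)$. As a function of $P$, its differential is $R^*\eta-\eta$. Consequently, let $\phi(P)$ be the integral of $\eta$ along the broken line obtained by applying several rotations to $P$ in succession. If their product is $R$, then
\begin{equation}\label{E:phi}
d\phi=R^*\eta-\eta .
\end{equation}
For the whole sequence $R_1,\ldots,R_N$, the function $k\phi$ is constant and equal to $q$.

A {\bf block} is a proper non-empty subset $B\subset S'$ with $\prod_{s\in B}\zeta_s=1$. Whenever we use a block, we order $S'$ so that it comes first.

\begin{lemma}\label{L:block}
Translating the centres of a block $B$ by $w$ is a cylinder, with $v=\sum_{s\in B}u_s$.
\end{lemma}
\begin{proof}
The product of the rotations in $B$ is the translation by $v$. It does not change, so the rest of the polygon does not change either. For $s\in B$, the parameter $f_s$ increases by $\zeta_1\cdots\zeta_{s-1}w$; hence $\tau(\Lambda)\subset L$.

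The new broken line issuing from $0$ is the translate by $w$ of the old one issuing from $-w$. By \eqref{E:phi}, we have $\phi(-w)=\phi(0)+\frac12D(w,v)$. Translating the line by $w$ adds another $\frac12D(w,v)$ to the integral.
\end{proof}

\subsection{Merging two cone points}

\begin{lemma}\label{L:merge}
Let $t=s+1$, suppose $\zeta_s\zeta_t\neq1$, and put $w=z_t-z_s$. Then $R_tR_s$ is a rotation with centre
$$c=z_s+\frac{1-\zeta_t}{1-\zeta_s\zeta_t}\,w .$$
Replacing $R_s,R_t$ by this rotation subtracts $\nu|w|^2$ from $q$, where
$$\nu=\frac{k}{{\rm covol}(\Lambda)}\cdot\frac{\sin(\theta_s/2)\sin(\theta_t/2)}{\sin((\theta_s+\theta_t)/2)} .$$
\end{lemma}
\begin{proof}
The formula for $c$ is immediate. By \eqref{E:phi}, the functions $\phi$ attached to the pair and to its product differ by a constant. We evaluate this constant at $c$, where it is given by the quadrilateral $c,z_s,R_sc,z_t$. The signed Euclidean area of this quadrilateral is
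$$\frac{|w|^2}{2}\,{\rm Im}\,\frac{(1-\zeta_s)(1-\zeta_t)}{1-\zeta_s\zeta_t},$$
which gives the value of $\nu$.
\end{proof}

The {\bf exponent} of $s$ is the class $j_s\in\Z/k$ such that $\theta_s\equiv2\pi j_s/k \bmod 2\pi$. Complex conjugation changes the signs of all the exponents and the sign of $q$.

\begin{lemma}\label{L:triple}
Consider triples of rotations in $\Gamma$ with trivial product and with exponents as below. The value of $q$ and the colours of the centres are described by a parameter $x\in\Lambda$. Every $x$ occurs, with every distribution of colours allowed by the last column.
\begin{center}
\begin{tabular}{|c|c|c|p{8.2cm}|}
\hline
$k$ & exponents & $q$ & colours\\ \hline
$3$ & $(1,1,1)$ & $|x|^2$ & all equal if $\vp\mid x$; all distinct otherwise\\ \hline
$4$ & $(1,1,2)$ & $|x|^2$ & the first two are equal iff $\vp\mid x$; the third has order $2$ iff $\vp\nmid x$; all are equal iff $2\mid x$\\ \hline
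$6$ & $(1,2,3)$ & $|x|^2$ & the second has order $6$ iff $\vp\mid x$; the third has order $6$ iff $2\mid x$\\ \hline
$6$ & $(1,1,4)$ & $2|x|^2$ & the third has order $6$ iff $\vp\mid x$\\ \hline
$6$ & $(2,2,2)$ & $2|x|^2$ & all equal if $\vp\mid x$; otherwise exactly one has order $6$\\ \hline
\end{tabular}
\end{center}
The same description holds after permuting the exponents.
\end{lemma}
\begin{proof}
We may choose $z_1\in(1-\zeta_1)^{-1}\Lambda$ and $z_2\in(1-\zeta_2)^{-1}\Lambda$ freely. Then $x=(1-\zeta_2)(z_2-z_1)$ is an arbitrary element of $\Lambda$. By Lemma \ref{L:merge}, we have $z_3=z_1+x/(1-\zeta_1\zeta_2)$ and $q=\nu|z_2-z_1|^2$, where $\nu=3,2,3,2,6$ in the five rows.

In the first and last rows, the classes of the centres in $\vp^{-1}\Lambda/\Lambda\simeq\Z/3$ form an arithmetic progression, which is constant iff $\vp\mid x$. In the other rows we may take $z_1=0$, and the colours are read from the formulas for $z_2$ and $z_3$. Finally, the centres are the vertices of a triangle with angles $\pi j_s/k$. Permuting the exponents at most replaces this triangle by its mirror image.
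\end{proof}

\section{\bf POSITIVE GENUS}\label{S:pos}

We prove Theorem A. In view of Proposition \ref{P:obs}, only the existence statements remain. By Proposition \ref{P:cyl}, it suffices to find a flat model and a point of $\LL$ at which $y_1$ is primitive.

If $S'$ is empty, take a flat model with trivial linear holonomy, given by Theorem \ref{T:exist} with $d=1$. Equation \eqref{E:close} is then empty and we may take $y_1=1$.

Suppose now that $S'\neq\emptyset$. Theorem \ref{T:exist} gives a flat model with linear holonomy $\mu_k$, unless the orders are $(1,-1)$, or $k=2$ and the orders are $(3,1)$. In these two cases, admissibility forces the two parts to have the same colour, and we get the five families of Theorem A(1). We exclude them. Since $\beta$ and the $\zeta_s$ generate $\mu_k$, we have
\begin{equation}\label{E:ideal}
(1-\beta)\Lambda+\aaa_{S'}=\aaa .
\end{equation}
Lemma \ref{L:sum} then shows that \eqref{E:close} has a solution, so $\LL\neq\emptyset$. If $g\geq2$, the variable $y_1$ is free and we are done.

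Let $g=1$. By changing the $u_s$, we can add to $y_1$ any $y\in\Lambda$ such that $(1-\beta)y\in\aaa_{S'}$. These $y$ include $\vp\Lambda$ if $\aaa_{S'}\neq2\Lambda$. They also include $\vp\Lambda$ if $k=2$ or $k=4$. In all these cases Lemma \ref{L:prim} makes $y_1$ primitive.

There remains the case where $k=6$ and all elements of $S'$ are half-turns. Here $1-\beta$ is prime to $2$, and $y_1$ can be changed by any element of $2\Lambda$.

Suppose that some half-turn has a colour of order $2$. Then the classes of the $u_s$ modulo $2\Lambda$ can be chosen with non-zero sum. By \eqref{E:ideal}, they are the classes of some solution of \eqref{E:close}. For this solution $y_1\notin2\Lambda$, and Lemma \ref{L:prim} applies.

Otherwise $U_s=2\Lambda$ for all $s\in S'$. If Theorem \ref{T:exist} with $d=2$ provides a flat model with linear holonomy $\{\pm1\}$, we use that model instead. For it $1-\beta\in2\Z$, so $y_1$ is arbitrary. The only exception is that of the orders $(1,-1)$, which is the family $[2^*][3^*][3,9,6^*]$. For this family we keep the first model and take $y_1=2$. Proposition \ref{P:cyl} realises all large degrees in one class modulo $12$. By Proposition \ref{P:obs}, this is the class of $0$. Theorem A is proved. \qed

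\section{\bf GENUS ZERO}\label{S:zero}

We prove Theorem B. When $N\geq4$, the argument depends on whether $S'$ contains a block.

\subsection{Three fractional parts}
Let $N=3$. By \eqref{E:GB}, we have $S=S'$ and the three angles add up to $2\pi$. A flat model is thus the double of a triangle, and the exponents form a row of Lemma \ref{L:triple}. The datum $\DD_n$ is realisable if and only if this triangle can be placed with its vertices in the sets $Z_{i(s)}$ and with $q=n$. So the condition $n=\epsilon|x|^2$ is necessary.

Conversely, let $n=\epsilon|x|^2$ be admissible. We check that the colours of the family are allowed by the table.
\begin{itemize}
\item If $k=3$, the number of parts of each colour is $n$ modulo $3$. So the colours are all equal if $3\mid n$, and all distinct otherwise.
\item If $k=4$, then $(A_1,A_2,A_3)$ is $(\{1\},\{1\},\{1\})$, $(\emptyset,\{1,1\},\{2\})$ or $(\emptyset,\{1,1,2\},\emptyset)$, up to exchanging $A_2$ and $A_3$. These cases correspond to $n$ odd, $n\equiv2 \bmod 4$ and $4\mid n$.
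\item If $k=6$, in the row $(1,2,3)$ the half-turn has a colour of order $6$ iff $n$ is even. In the rows $(1,2,3)$ and $(1,1,4)$, the rotation of order $3$ has a colour of order $6$ iff $3\mid n$. In the row $(2,2,2)$, the number of parts in $A_2$ is congruent to $n=2|x|^2$ modulo $3$. It is therefore $0$ or $3$ if $\vp\mid x$, and $2$ otherwise.
\end{itemize}
This agrees with the table in each case, and proves (1).

\subsection{Families with a block}
Let $N\geq4$. We may assume that (F) holds for at least one admissible degree, since otherwise (2) follows from Proposition \ref{P:obs}.

\begin{lemma}\label{L:nonempty}
The set $\LL$ is not empty.
\end{lemma}
\begin{proof}
We need $u_s\in U_s$ with $\sum u_s\in\aaa_{S'}$, since the sum can then be made zero. If the $\zeta_s$ generate $\mu_k$, this is Lemma \ref{L:sum}. Three cases remain.

{\it $k=4$ and all $s\in S'$ are half-turns.} The sum lies in $\vp\Lambda$. If some $s$ has a colour of order $2$, changing the class of $u_s$ if necessary brings the sum into $2\Lambda$. If not, all the parts of $\lambda_1,\lambda_2,\lambda_3$ are even, and (F) gives $4\mid n$. Then each colour occurs an even number of times in $S'$, and the sum is in $2\Lambda$.

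{\it $k=6$ and all $s\in S'$ are half-turns.} Let $t$ be the number of those with a colour of order $2$. We need $t$ non-zero elements of $\Lambda/2\Lambda$ with sum zero, and they exist unless $t=1$. If $t=1$, then $n$ is odd and $\lambda_1$ has only one odd part. This contradicts (F) with $d=3$.

{\it $k=6$ and all the $\zeta_s$, $s\in S'$, have order $3$.} Let $t$ be the number of those with a colour of order $3$. Working in $\Lambda/\vp\Lambda$, we again succeed unless $t=1$. If $t=1$, then $3\nmid n$ and $\lambda_2$ has only one part prime to $3$. This contradicts (F) with $d=2$.
\end{proof}

\begin{prop}\label{P:blocks}
If $S'$ contains a block, then $\DD_n$ is realisable for all large admissible $n$ which satisfy {\rm (F)} and {\rm (T)}.
\end{prop}
\begin{proof}
Let $B$ be a block with complement $B'$. Starting from a point of $\LL$, we can change $v=\sum_{s\in B}u_s$ by any element of $\aaa_B\cap\aaa_{B'}$. This ideal is one of those in Lemma \ref{L:prim}. Together with Lemma \ref{L:block} and Proposition \ref{P:cyl}, this has two consequences.
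\begin{enumerate}
\item[(a)] If $v\notin2\Lambda$ for some block and some point of $\LL$, then all large admissible degrees are realisable.
\item[(b)] In any case, all large degrees in some class modulo $2k$ are realisable. These degrees satisfy (F) and (T). So we are done whenever (F) and (T) confine the admissible degrees to one class modulo $2k$.
\end{enumerate}
Let $H$ be the set of half-turns and let $H'=S'\setminus H$.

\smallskip
{\bf Case 1: $H'$ is empty.} Every pair is a block. So (a) applies unless, at each point of $\LL$, all the $u_s$ are congruent modulo $2\Lambda$. In that event all the $s$ have the same colour. This colour has order $k$, for otherwise we could move two of the $u_s$ to another class. We find $4\mid n$ from (F) if $k=2$, $8\mid n$ from (F) if $k=4$, and $12\mid n$ from (T) if $k=6$. So (b) applies.

\smallskip
{\bf Case 2: some block and its complement both meet $H'$.} Then $\aaa_B\cap\aaa_{B'}$ contains $\vp\Lambda$, and (a) applies.

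\smallskip
{\bf Case 3: $H'$ is not empty and Case 2 does not occur.} Some block is contained in $H$. Hence $H$ has at least two elements, and $k$ is $4$ or $6$. We have $\aaa_{H'}+2\Lambda=\aaa$. By Lemma \ref{L:sum}, the classes modulo $2\Lambda$ of the $u_h\in U_h$, $h\in H$, can be prescribed freely. Thus (a) applies to a pair in $H$, unless all half-turns have the same colour and this colour has order $k$. We assume this from now on. In particular, all the parts of $\lambda_1$ are even.

No proper non-empty subset of $H'$ has product $\pm1$. Otherwise, after adding a half-turn if necessary, we would be in Case 2. Hence $H'$ has two elements if $k=4$. If $k=6$, it has two elements, or three elements with the same $\zeta_s^2$.

Order $S'$ as $h_1,h_2,s,t,\ldots$, with $h_1,h_2\in H$ and $s,t\in H'$. For the block $\{h_1,h_2\}$ we have $v=2(z_{h_2}-z_{h_1})$. Choose $\xi\in\LL$ with $v/2$ primitive.

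\smallskip
{\it If $k=6$ and $\#H'=2$}, then (T) gives $12\mid n$, and (b) applies.

\smallskip
{\it If $k=6$ and $\#H'=3$}, apply Lemma \ref{L:merge} to $s,t$. Up to sign and order their exponents are $(1,1)$, $(1,4)$ or $(4,4)$, so $\nu\in\{\pm2,\pm6\}$. Keep the centre $c$ fixed and replace $w$ by $w+3y$, with $y\in\Lambda$. Since $1-\zeta_s\zeta_t$ divides $3$, we stay in $\LL$, and $v$ does not change. The form $q$ changes by
$$\frac{\nu}{3}\big(|\vp w+3\vp y|^2-|\vp w|^2\big).$$
Here $\vp w\in\Lambda$, and $y$ can be chosen so that the bracket is odd. The change is then $2$ modulo $4$. Proposition \ref{P:cyl}, applied to the two points, covers both admissible classes modulo $12$.

\smallskip
{\it If $k=4$}, then $n$ is even, so the two odd parts $s,t$ have the same colour. Suppose first that it is not the colour of the half-turns. The partition containing these two parts $a,a'$ has all its other parts divisible by $4$. By (F), it is a union of two partitions of $n/2$. Either $n/2\equiv a+a'\equiv0$, or $n/2\equiv a\equiv a'$, modulo $4$. Only one of these is possible for given $a,a'$. So $n$ is determined modulo $8$, and (b) applies.

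Suppose finally that all elements of $S'$ have the same colour. Apply Lemma \ref{L:merge} to $h_2,s$. Here $\nu=\pm4$ and $w\in\Lambda$. Keep $c$ fixed and replace $w$ by $w+y$, with $y\in\Lambda$. We stay in $\LL$, and $v/2$ changes by a unit times $y$. Each class modulo $\vp$ contains a primitive vector, so we can choose $y\notin\vp\Lambda$ with the new $v/2$ primitive. Then $q$ changes by $4$ modulo $8$. Proposition \ref{P:cyl} covers both admissible classes modulo $8$.
\end{proof}

\subsection{Families without a block}
The exponents now form a minimal zero-sum sequence in $\Z/k$ of length $N\geq4$. Up to order and a global sign, such a sequence is $(1,1,1,1)$ with $k=4$, or one of
$$(1,1,1,3),\quad(1,1,2,2),\quad(1,3,4,4),\quad(1,1,1,1,2),\quad(1,1,1,1,1,1)$$
with $k=6$. The families with $N=4$ are exactly the anisotropic ones. Repeated use of Lemma \ref{L:merge} writes $q$ as a sum of $N-2$ non-zero multiples of squared moduli of independent linear forms. So $q$ has rank $2N-4$.

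\begin{lemma}\label{L:local}
Every admissible $n$ is locally represented. No prime other than $2$ and $3$ is anisotropic.
\end{lemma}
\begin{proof}
By Lemma \ref{L:cong}, it suffices to show that all the integers in some class modulo $k$ are locally represented. We may therefore ignore the global sign.

Let $N=4$, and split $S'$ into two pairs. Complete each pair to a triple as in Lemma \ref{L:triple}. If the two added centres have the same colour, an element of $\Gamma$ applied to the second triple makes them coincide. This gives a point of $\LL$, at which $q$ is the sum of the values for the two triples. We obtain the following values, with $x,y\in\Lambda$.
\begin{center}
\begin{tabular}{|c|c|c|p{6.6cm}|}
\hline
$k$ & pairs & $q$ & conditions\\ \hline
$4$ & $(1,1),(1,1)$ & $|x|^2+|y|^2$ & see below\\ \hline
$6$ & $(1,3),(1,1)$ & $|x|^2+2|y|^2$ & $(*)$, and $\vp\mid x\Leftrightarrow\vp\mid y$\\ \hline
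$6$ & $(1,2),(1,2)$ & $|x|^2+|y|^2$ & $(**)$, and $2\mid x\Leftrightarrow2\mid y$\\ \hline
$6$ & $(1,3),(4,4)$ & $|x|^2-2|y|^2$ & $(*)$ and $(**)$\\ \hline
\end{tabular}
\end{center}
Condition $(*)$ prescribes whether $2\mid x$, according to the colour of the half-turn. Condition $(**)$ prescribes, for each of $x$ and $y$, whether it is divisible by $\vp$, according to the colours of the two rotations of order $3$. When the colours leave two possibilities, we keep one of them.

By the Chinese remainder theorem, we may work with one prime at a time. If $p\nmid k$, these quaternary forms are non-degenerate modulo $p$. They are then isotropic and represent all of $\Z_p$. For $p\mid k$, recall that the norms of units of $\Z_2[i]$, $\Z_2[\omega]$ and $\Z_3[\omega]$ form the groups $1+4\Z_2$, $\Z_2^\times$ and $1+3\Z_3$.

In the first row $n$ is even, so each colour occurs an even number of times. If both colours of order $4$ occur, put different colours in each pair. The condition is that $x$ and $y$ are prime to $\vp$, and we get all of $2+4\Z_2$. If only one colour occurs, the conditions are that $\vp$ divides $x$ and $y$, and that $2\mid x\Leftrightarrow2\mid y$. Multiplying the previous solutions by positive powers of $\vp$, we get all non-zero elements of $4\Z_2$.

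Let $k=6$ and $p=2$. Under $(*)$, if $2\nmid x$ we get all odd values. If $2\mid x$ we get all even values, taking $y=0$ or $x=0$ according to the parity of the valuation. In the third row, units $x,y$ give all even values.

Let $k=6$ and $p=3$. In the second row, units $x,y$ give all of $3\Z_3$. Since $-2$ is the norm of a unit, the last two rows both reduce to $|x|^2+|y|^2$ under $(**)$. If exactly one or two of the variables are units, we get $1+3\Z_3$ or $2+3\Z_3$ respectively. If neither is, we multiply these solutions by positive powers of $\vp$ and get all non-zero elements of $3\Z_3$.

Finally let $N=5$ or $6$. Give the same centre to one or two pairs of rotations of exponent $1$. This reduces the exponents to $(1,1,2,2)$ without changing $q$, so the third row applies. No prime is anisotropic, since the rank is at least $6$.
\end{proof}

If $N\geq5$, Lemma \ref{L:local} and Propositions \ref{P:LG} and \ref{P:int} realise all large admissible degrees. With Propositions \ref{P:obs} and \ref{P:blocks}, this proves Theorem B(2).

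Let $N=4$ and let $n$ be admissible. Suppose that $16\mid n$. Then $n/4$ lies in the admissible class. If $k=4$, the four elements of $S'$ have the same colour, which we take to be that of $0$. If $k=6$, there is at most one half-turn, and its colour has order $6$ because $n$ is even. In both cases $2\LL\subset\LL$.

Suppose that $27\mid n$. Then $n/9$ lies in the admissible class. If $k=6$, the set $A_2$ has at most two fractional parts, and they are congruent modulo $3$. As $3\mid n$, it has none. Hence $3\LL\subset\LL$, and this inclusion always holds if $k=4$.

We can therefore write $n=4^a9^bn'$, where $n'$ is in the admissible class, $16\nmid n'$, $27\nmid n'$ and $2^a3^b\LL\subset\LL$. If $n^\circ$ is large, so is $n'$. Proposition \ref{P:LG} gives $\xi\in\LL\cap\Omega$ with $q(\xi)=n'$, and Proposition \ref{P:int} applies to $2^a3^b\xi$. This proves Theorem B(3). \qed

\section{\bf PRIME DEGREES AND POWERS OF TWO}\label{S:prime}

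\begin{proof}[Proof of the Corollary]
Let $n$ be a large admissible prime. In the six exceptional families of Theorem A, every admissible degree is divisible by $k$. Conditions (F) and (T) are empty for $n$, and $n^\circ=n$. So only the case $g=0$, $N=3$ needs an argument.

As $n$ is prime, each colour of order $k_i>1$ has a fractional part. The three angles add up to $2\pi$, so $k\neq2$ and $A_1=A_2=A_3=\{1\}$. Then $\epsilon=1$ and $n\equiv1\bmod k$. Such a prime is a norm from $\Lambda$.
\end{proof}

\begin{prop}\label{P:two}
The datum $[2^*][1,1,1,5,4^*][4^*]$ is not realisable in any degree $2^j$.
\end{prop}
\begin{proof}
Place $p_1,p_2,p_3$ at $0,1,\infty$. A rational function realising the datum is a square $h^2$. The function $h$ is unramified over $0$, has profile $[2^*]$ over $\infty$, and shares the parts of $\lambda_2$ between $1$ and $-1$. All the odd parts are $1$ modulo $4$, so they are shared as $4+0$ or as $2+2$.

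In the first case, $h$ realises the same family in degree $n/2$, and we repeat the argument. We eventually reach the second case. There the degree is $2$ modulo $4$ and at least $6$, so it has an odd factor greater than $1$.
\end{proof}

\appendix
\section{\bf Quadratic forms in cones}

We use the following result.

\begin{thm*}[{\cite[Theorem 4]{HB}}]
Let $F$ be a non-degenerate integral quadratic form in $d\geq4$ variables. Let $\psi$ be a smooth function with compact support in $\R^d\setminus\{0\}$. For every $\varepsilon>0$, as $n\to+\infty$,
$$\sum_{x\in\Z^d,\ F(x)=n}\psi\big(x/\sqrt n\big)=\sigma_\infty\prod_p\sigma_p\cdot n^{d/2-1}+O\big(n^{(d-1)/4+\varepsilon}\big),$$
where
$$\sigma_\infty=\lim_{t\to0}\frac1{2t}\int_{|F-1|\leq t}\psi,\qquad \sigma_p=\lim_{j\to\infty}p^j\,{\rm vol}\{x\in\Z_p^d: F(x)\equiv n \bmod p^j\}.$$
\end{thm*}

\begin{proof}[Proof of Proposition \ref{P:LG}]
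The radical of $q$ is a rational subspace. Choose a complement, and a product of balls $B\times B'\subset W$ with $B'$ in the radical and $q>0$ on $B$. For $|t|$ large, $tB'$ meets every coset of the lattice that $L$ induces in the radical. Hence every point of the projection of $\LL$ which lies in $\R^*B$ and has $q$ large lifts to $\LL\cap\Omega$. We may thus assume that $q$ is non-degenerate, of rank $d\geq4$. After multiplying $q$ and $n$ by a fixed integer, we may also assume that $q$ is integral on $\frac16L$.

As $\LL$ is a finite union of cosets, one coset $\xi+L$ represents $n$ modulo every integer. Writing $L_p=L\otimes\Z_p$, it follows that $\xi+L_p$ represents $n$ for every $p$. We fix this coset. Its order $m$ divides $6$.

For $e\mid m$ put $L^{(e)}=\Z e\xi+L$. The only generators of $L^{(1)}/L$ are $\pm\xi$. So the indicator function of $\pm\xi+L$ is $\sum_{e\mid m}\mu(e)1_{L^{(e)}}$, where $\mu$ is the M\"obius function. Choose $\psi\geq0$, supported in $\Omega$ and positive at some point where $q=1$. Apply the theorem to each $L^{(e)}$, normalising all Haar measures by $L$; this normalisation does not affect the main terms. The weighted number of solutions in $\pm\xi+L$ is then
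$$\sigma_\infty\prod_p\sigma_p(G_p)\cdot n^{d/2-1}+O\big(n^{(d-1)/4+\varepsilon}\big).$$
Here $\sigma_\infty>0$, and $\sigma_p(G_p)$ is the density of solutions in the set $G_p$, equal to $(L^{(1)}\otimes\Z_p)\setminus L_p$ if $p\mid m$ and to $L_p$ otherwise. In both cases $G_p\supset\xi+L_p$.

Suppose that $p$ divides neither $6$ nor the discriminant. Counting non-zero solutions modulo $p$ and applying Hensel's lemma gives $\sigma_p\geq1-p^{-2}$ if $p\nmid n$, and $\sigma_p\geq1-p^{-1}$ if $p\mid n$. The product over these primes is $\gg n^{-\varepsilon}$.

Let $p$ be one of the finitely many other primes. We claim that $\xi+L_p$ contains a solution whose norm is bounded below independently of $n$. This is clear if $\xi\notin L_p$, or if the valuation of $n$ is bounded, as it is when $p$ is anisotropic. In the remaining case, fix isotropic vectors $e_1,e_2\in L_p$ with $b=q(e_1+e_2)\neq0$. When the valuation of $n$ is large, $e_1+(n/b)e_2$ is a solution in $L_p$. This proves the claim. The gradient of $q$ at such a solution is bounded below, so Hensel's lemma gives $\sigma_p(G_p)\gg1$.

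The main term is therefore $\gg n^{d/2-1-\varepsilon}$, which exceeds the error term because $d\geq4$. Thus $\pm\xi+L$ contains a solution in $\Omega$. Since $\Omega=-\Omega$, so does $\xi+L$.
\end{proof}

\begin{thebibliography}{IKRSS}
\bibitem[CZ]{CZ} P. Corvaja, U. Zannier, {\it On the existence of covers of $\mathbb P_1$ associated to certain groups}, preprint.
\bibitem[EKS]{EKS} A. Edmonds, R. Kulkarni, R. Stong, {\it Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.
\bibitem[En]{En} P. Engel, {\it Hurwitz theory of elliptic orbifolds, I}, Geom. Topol. 25 (2021), 229--274.
\bibitem[EO]{EO} A. Eskin, A. Okounkov, {\it Pillowcases and quasimodular forms}, in Algebraic geometry and number theory, Progr. Math. 253 (2006), 1--25.
\bibitem[GT]{GT} Q. Gendron, G. Tahar, {\it $k$-diff\'erentielles \`a singularit\'es prescrites}, arXiv:2208.11654; see also {\it Diff\'erentielles \`a singularit\'es prescrites}, arXiv:1705.03240.
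\bibitem[GP]{GP} S. Ghazouani, L. Pirio, {\it Moduli spaces of flat tori with prescribed holonomy}, Geom. Funct. Anal. 27 (2017), 1289--1366.
\bibitem[GM]{GM} B. Gr\"unbaum, T. Motzkin, {\it The number of hexagons and the simplicity of geodesics on certain polyhedra}, Canad. J. Math. 15 (1963), 744--751.
\bibitem[HB]{HB} D. R. Heath-Brown, {\it A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. 481 (1996), 149--206.
\bibitem[Hu]{Hu} A. Hurwitz, {\it \"Uber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. 39 (1891), 1--60.
\bibitem[IKRSS]{IKRSS} I. Izmestiev, R. Kusner, G. Rote, B. Springborn, J. Sullivan, {\it There is no triangulation of the torus with vertex degrees $5,6,\ldots,6,7$ and related results}, Geom. Dedicata 166 (2013), 15--29.
\bibitem[Je]{Je} S. Jendrol', {\it On face vectors of trivalent maps}, Math. Slovaca 36 (1986), 367--386.
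\bibitem[KLN]{KLN} J. K\"onig, A. Leitner, D. Neftin, {\it Almost-regular dessins d'enfant on a torus and sphere}, Topology Appl. 243 (2018), 78--99.
\bibitem[MS]{MS} H. Masur, J. Smillie, {\it Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993), 289--307.
\bibitem[Pa]{Pa} F. Pakovich, {\it Hurwitz existence problem and fiber products}, preprint (2024).
\bibitem[PP]{PP} M. A. Pascali, C. Petronio, {\it Surface branched covers and geometric $2$-orbifolds}, Trans. Amer. Math. Soc. 361 (2009), 5885--5920.
\bibitem[Th]{Th} W. Thurston, {\it Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.
\bibitem[Ve]{Ve} W. Veech, {\it Flat surfaces}, Amer. J. Math. 115 (1993), 589--689.
\end{thebibliography}

\end{document}
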